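# Exact growth law for the magnon cloud of a magnetic polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity that couples unequally to the two components of a Bose-Einstein condensate surrounds itself with magnons, and a Ramsey sequence on the bath counts them. A linearized variational calculation predicted that their number grows as $\sqrt t$. We prove this law in the nonlinear Gross-Pitaevskii theory, for short-range impurity potentials without bound states, and determine its coefficient and the shape of the cloud. The coefficient is set by the derivative of the polaron energy with respect to the bath polarization. It differs from the Bogoliubov value at first order in the ratio of scattering length to healing length. The same derivative fixes the Ramsey phase, so the loss of contrast is a universal function of that phase. The relation persists as a lower bound at arbitrary coupling and in the exact quantum dynamics of a Mott ferromagnet.

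---

The cloud that dresses an impurity is usually inferred from spectra of the impurity itself. Ashida, Schmidt, Tarruell, and Demler [1] showed that in a spin-symmetric two-component Bose-Einstein condensate (BEC) it can be counted directly, by Ramsey interferometry of the bath. Without bound states, they found a magnon number $N^s(t)\propto\sqrt t$, so that one impurity can produce an arbitrarily large signal. Their evidence was a numerical solution of coherent-state equations for the Bogoliubov Hamiltonian, together with a scaling argument for uncoupled modes. Magnon-magnon and magnon-phonon interactions in the bulk were omitted, although the number of magnons diverges.

The closest exact result is the solution for a static impurity in an ideal BEC [2]. Applied to each spin component, it gives a $\sqrt t$ law and an error-function profile. For an interacting single-component bath, Gross-Pitaevskii (GP) theory is the standard step beyond the Bogoliubov approximation [3–5]. Polarons in binary mixtures have been treated within Bogoliubov theory [6] and numerically in traps [7]. Rigorous three-dimensional scattering theory covers small perturbations of a uniform scalar condensate [8]. To our knowledge, none of this work establishes the growth law with an interacting bath.

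Here we prove the law with the full GP nonlinearity retained, find its exact amplitude, and relate it to the phase of the Ramsey fringe. We then obtain lower bounds that hold with bound states and beyond mean-field theory. The proofs are in the Supplementary Materials.

*Model.—* We consider a three-dimensional bath of density $n$, spin-independent coupling $g>0$, and healing length $\xi=\hbar/\sqrt{2mgn}$. The condensate spinor, normalized to unity at infinity, obeys
$$
i\hbar\partial_t\psi_\sigma=\Big[-\frac{\hbar^2}{2m}\Delta+V_\sigma+gn(|\psi|^2-1)\Big]\psi_\sigma,\qquad \psi_\uparrow(0)=\psi_\downarrow(0)=\frac1{\sqrt2}. \tag{1}
$$
For a pinned impurity, $m$ is the boson mass. For a mobile impurity at zero total momentum, a product ansatz in the comoving frame gives Eq. (1) with the reduced mass [3–5].

The potentials have range $r_0$ and the form $V_\sigma=(\hbar^2/2mr_0^2)\,U_\sigma(\mathbf r/r_0)$. The shapes $U_\sigma$ are smooth, radial, and supported in the unit ball. For our main result we assume that they have no bound state or zero-energy resonance:
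$$
-(1-\kappa)\Delta+U_\sigma\ge0\quad\text{for some }\kappa\in(0,1). \tag{2}
$$
This allows repulsive potentials of any height and attractive wells of any depth below the binding threshold. We write $a_\sigma$ for the scattering lengths, $a^\pm=(a_\uparrow\pm a_\downarrow)/2$, and $\psi_\pm=(\psi_\uparrow\pm\psi_\downarrow)/\sqrt2$.

*Interferometry.—* The phase of the second $\pi/2$ pulse selects one of two quadratures,
$$
N^s=n\int|\psi_-|^2,\qquad Y=n\,\mathrm{Im}\!\int\bar\psi_\uparrow\psi_\downarrow . \tag{3}
$$
The first is the magnon number of Ref. [1] and reduces the contrast. The second shifts the fringe. We also need the polaron energy $E_{\rm pol}(p)$. This is the minimal GP energy of a radial configuration at fixed chemical potential, when the distant bath has polarization $p=|\psi_\uparrow|^2-|\psi_\downarrow|^2$.

*Long-time spin dynamics.—* Our main result is the following.

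**Theorem 1.** *Assume Eq. (2), and let $r_0/\xi$ be smaller than a constant depending only on $U_\uparrow,U_\downarrow$. Then $E_{\rm pol}$ is differentiable at $p=0$. Define $a_s$ by $E_{\rm pol}'(0)=2\pi\hbar^2na_s/m$. As $t\to\infty$,*
$$
N^s(t)=8\sqrt\pi\,n\,a_s^2\sqrt{\frac{\hbar t}{m}}+O(t^{9/20}),\qquad Y(t)=\frac{2\pi\hbar na_s}{m}\,t+O(t^{5/8}). \tag{4}
$$
*The spin coherence $u=\bar\psi_+\psi_-$ differs by $O(t^{1/5})$ in $L^2$ from the self-similar cloud*
$$
u_0=-\frac{a_s}{r}\,\mathrm{erfc}\Big(r\sqrt{\frac{m}{2i\hbar t}}\Big), \tag{5}
$$
*whose norm is proportional to $|a_s|t^{1/4}$. The amplitude satisfies*
$$
a_s=a^-\Big(1+2\sqrt2\,\frac{a^+}{\xi}\Big)+O\Big(\frac{r_0^3}{\xi^2}\ln\frac{\xi}{r_0}\Big). \tag{6}
$$

The bulk nonlinearity therefore never cuts off the growth, but it does change the amplitude. For a static impurity, the stationary solution of Ref. [1] has a tail $-a_s^{\rm Bog}/r$ with
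$$
a_s^{\rm Bog}=\frac{a^-}{1-\sqrt2\,a^+/\xi}.
$$
This contains only half of the first correction in Eq. (6). The other half comes from the scattering of magnons off the density cloud, which the Bogoliubov Hamiltonian omits.

Eliminating $a_s$ from Eq. (4) gives
$$
N^s=\frac{2Y^2}{n\ell^3}+O(t^{9/20}),\qquad \ell=\sqrt{\frac{\pi\hbar t}{m}} . \tag{7}
$$
The leading term contains no interaction parameter.

The proof has two steps. First, a Morawetz estimate [9] around the polaron shows that the time-integrated local disturbance is at most of order $\sqrt{N^s}$. As in Ref. [8], a normal-form correction is needed to remove a resonant nonlinear term. Second, a smoothing estimate of Kato type [10] shows that so weak a disturbance makes too few magnons to affect the leading order.

*Strong coupling and quantum fluctuations.—* One direction of Eq. (7) holds much more generally. Besides Eq. (1), we consider the spin model of the same bath in its unit-filling Mott phase [11], with an impurity pinned at one site of $\mathbb Z^3$:
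$$
\hat H=J\sum_{\langle xy\rangle}\Big(\tfrac14-\hat{\mathbf S}_x\!\cdot\hat{\mathbf S}_y\Big)+h\hat S^z_0,\qquad J>0. \tag{8}
$$
All spins initially point along the $x$ axis. Here $N^s$ is the mean number of reversed spins, $Y=\sum_x\langle\hat S^y_x\rangle$, $n=1$, and $m=\hbar^2/J$. In both models, let $N^s_*(t)=\max_{s\le t}N^s(s)$.

**Theorem 2.** *(a) Consider either Eq. (1) with arbitrary smooth compactly supported $V_\sigma$, or the exact quantum evolution under Eq. (8) with arbitrary $h$. If $Y(t)/t$ converges, then*
$$
\liminf_{t\to\infty}\frac{N_*^s(t)}{\sqrt t}\ \ge\ \lim_{t\to\infty}\frac{2Y^2}{n\ell^3\sqrt t}. \tag{9}
$$
*(b) For Eq. (8), let $\alpha=2G_0|h|/J$, where $G_0=0.2527\ldots$ is the lattice Green function at the origin. If $\alpha<1$, then without any assumption on $Y$,*
$$
\liminf_{t\to\infty}\frac{N^s_*(t)}{\sqrt{Jt/2\hbar}}\ \ge\ \frac{2}{3\pi^{5/2}}\,\frac{h^2}{J^2}\Big(\frac{1-\alpha^2}{1+\alpha^2}\Big)^2 . \tag{10}
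$$

Part (a) allows bound states and resonances, and Theorem 1 shows that its constant is optimal. Part (b) proves unbounded magnon generation in a strongly interacting quantum system, with no variational ansatz, for $0<|h|<1.97J$.

*Experimental implementation.—* For impurities of low density $n_I$, adding independent clouds gives a fringe shift $\varphi=2n_IY/n$ and a contrast $C=1-2n_IN^s/n$. To lowest order in $n_I\ell^3$, Eq. (7) then predicts
$$
1-C=\frac{\varphi^2}{n_I\ell^3},
$$
which can be tested without knowing any scattering length.

As an illustration, take a pinned impurity in $^{41}$K with $n=10^{14}\,\mathrm{cm}^{-3}$, $\xi=0.35\,\mu$m, $a_\uparrow=40$ nm, and $a_\downarrow=0$. The leading terms of Eqs. (4) and (6) give $N^s\approx0.95\,(t/\mathrm{ms})^{1/2}$. This exceeds the ideal-gas value by about 35%, compared with about 18% in Bogoliubov theory. These figures are indicative, since we have not computed the threshold in Theorem 1.

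*Conclusions and Outlook.—* The $\sqrt t$ law is an exact property of the nonlinear condensate, and its coefficient is a thermodynamic quantity that the Ramsey phase measures independently. The equality is proved within GP theory, without bound states, and for $r_0\ll\xi$. For a mobile impurity it refers to the product ansatz, which neglects recoil correlations. With bound states, and in the quantum spin model, we have lower bounds only. Matching upper bounds, and the fate of the bound-state oscillations of Ref. [1], are left open.

---

# Supplementary Materials

We set $\hbar=2m=\xi=1$ and $N=N^s/n\xi^3$, and rescale $Y$ and $N_*$ in the same way. Spinors are written in the $\pm$ basis, where the initial state is $e=(1,0)$ and the potential is $V=V^++V^-\sigma_x$, with $V^\pm=(V_\uparrow\pm V_\downarrow)/2$. We write $\langle r\rangle=\sqrt{1+r^2}$ and $\|\cdot\|_p$ for the $L^p(\mathbb R^3)$ norm. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of time.

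### The equation of motion for the spin coherence

In this section $V$ is any smooth compactly supported potential. Equation (1) conserves
$$
\mathcal E[\psi]=\int|\nabla\psi|^2+\bar\psi\cdot V\psi+\tfrac12(|\psi|^2-1)^2 .
$$
Since $|\bar\psi\cdot V\psi|\le|V|\,(1+\big||\psi|^2-1\big|)$, the norms $\|\nabla\psi\|_2$ and $\||\psi|^2-1\|_2$ are bounded uniformly in time. The equation then shows that $\|\psi-e\|_2$ grows at most linearly. The nonlinearity is energy-subcritical, so the standard argument [12] gives a global solution, and $\psi(t)-e$ remains a Schwartz function.

The self-interaction and $V^+$ cancel in the equation for $u=\bar\psi_+\psi_-$:
$$
i\partial_tu=-\Delta u+\nabla\!\cdot K+T,\qquad K=2\psi_-\nabla\bar\psi_+,\qquad T=V^-(|\psi_+|^2-|\psi_-|^2). \tag{S1}
$$
Because $Y=-\mathrm{Im}\int u$, we have
$$
\dot Y=\int T,\qquad\|T\|_1\lesssim1,\qquad\|K\|_1\lesssim N^{1/2}. \tag{S2}
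$$
Next, $\|u\|_2^2-N=\int(|\psi|^2-1-|\psi_-|^2)|\psi_-|^2$, and $\|\psi_-\|_4^4\le\|\psi_-\|_2\|\psi_-\|_6^3\lesssim N^{1/2}$. The difference is thus $O(1+N^{1/2})$, which gives
$$
\big|\,\|u\|_2-N^{1/2}\big|\lesssim1 . \tag{S3}
$$

### The stationary polaron

Now assume Eq. (2), and let $\varepsilon=r_0^{1/2}$ be small. In this section and the next, implicit constants depend only on $U_\sigma$.

Since $\|V\|_{6/5}\lesssim\varepsilon$, Eq. (2) and the Sobolev inequality give
$$
\mathcal E[e+\zeta]-\mathcal E[e]\ge\kappa\|\nabla\zeta\|_2^2-C\varepsilon\|\nabla\zeta\|_2+\tfrac12\||e+\zeta|^2-1\|_2^2 .
$$
Every radial field with $\mathcal E[e+\zeta]\le\mathcal E[e]$ therefore obeys
$$
\|\nabla\zeta\|_2+\||e+\zeta|^2-1\|_2+\|\zeta\|_6+\|\zeta/r\|_2+\sup r^{1/2}|\zeta|\lesssim\varepsilon. \tag{S4}
$$
The last three bounds are the Sobolev, Hardy, and radial Strauss [13] inequalities.

Equation (S4) applies to $\psi(t)$. It also applies to a real radial minimizer $\phi\in e+\dot H^1$, which exists by the direct method and is a smooth stationary solution. Put
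$$
\lambda=\int V^-(\phi_+^2-\phi_-^2),\qquad a_s=\frac{\lambda}{4\pi}.
$$
By Eq. (S4), $|a_s|\lesssim r_0$. Integrating the stationary form of Eq. (S1) over a ball gives
$$
r^2(\phi_+\phi_-'-\phi_-\phi_+')=a_s\qquad(r\ge r_0). \tag{S5}
$$

**Relation to the energy.** Replacing $\phi_\sigma$ by $|\phi_\sigma|$ does not raise $\mathcal E$. For nonnegative components, $\mathcal E$ is convex in the densities $(\phi_\uparrow^2,\phi_\downarrow^2)$, whose values at infinity are affine in $p$. Hence $E_{\rm pol}(p)$ is convex.

Rotating $\phi$ by a constant angle $\vartheta$ gives a trial state with $p=\sin2\vartheta$ and energy $E_{\rm pol}(0)+2\lambda\vartheta+O(\vartheta^2)$. A convex function touched from above by a smooth one is differentiable at the point of contact. Thus $E'_{\rm pol}(0)=\lambda$, and this $a_s$ is the one in Theorem 1.

**The tail.** For $r\ge1/2$, write $\phi=f(\cos\beta,\sin\beta)$. Then
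$$
\beta'=\frac{a_s}{f^2r^2},\qquad[-\Delta+f(f+1)](f-1)=-\frac{a_s^2}{f^3r^4}.
$$
Here $f(f+1)\ge1$, and $(-\Delta+1)(r+7)^{-4}\ge\frac12(r+7)^{-4}$. The maximum principle gives $|f-1|\lesssim\varepsilon r^{-4}$. Interior estimates and $\Delta\beta=-2f'\beta'/f$ then give, for $r\ge1$,
$$
|f-1|+|f'|+|\Delta\beta|\lesssim\varepsilon r^{-4},\qquad|\beta|+r|\beta'|\lesssim\varepsilon/r . \tag{S6}
$$
In particular, $\phi_-=O(r^{-1})$ and $\nabla\phi_+=O(r^{-3})$.

**Derivation of Eq. (6).** Let $w_\sigma=r\phi_\sigma$ and $\eta_0=|\phi|^2-1$, so that $w_\sigma''=V_\sigma w_\sigma+r\eta_0\phi_\sigma$. By Eq. (S4), the integral of $|r\eta_0\phi_\sigma|$ over $[0,r_0]$ is $O(r_0^2)$. Variation of constants about the zero-energy scattering solution gives
$$
w_\sigma(r_0)=A_\sigma(r_0-a_\sigma)+O(r_0^3),\qquad w_\sigma'(r_0)=A_\sigma+O(r_0^2).
$$
The constants $A_\sigma$ are $O(1)$, because $|w_\sigma(r_0)|\lesssim r_0$ and Eq. (2) makes $1-a_\sigma/r_0$ a fixed positive number. With $A_\pm=(A_\uparrow\pm A_\downarrow)/\sqrt2$, Eq. (S5) becomes
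$$
a_s=(A_+^2-A_-^2)\,a^-+O(r_0^3). \tag{S7}
$$

For $r\ge r_0$, the function $y=r(\phi_+-1)$ solves $y''-2y=\varrho$ with $|\varrho|\lesssim r|\phi-e|^2\lesssim r_0$. It grows at most as $r^{1/2}$, so the maximum principle gives $|y|\lesssim r_0$.

It follows that $\phi_+\ge1/2$ beyond a fixed multiple of $r_0$. There we integrate $(\phi_-/\phi_+)'=a_s/(r\phi_+)^2$ from infinity, and closer in we use Eq. (S4). This gives $|\phi-e|\lesssim r_0/r$ for all $r\ge r_0$, and hence $|\varrho|\lesssim r_0^2/r$. Therefore
$$
y'(r_0)+\sqrt2\,y(r_0)=-\int_{r_0}^\infty e^{-\sqrt2(r-r_0)}\varrho\,dr=O\big(r_0^2\ln r_0^{-1}\big).
$$
The left side equals $(A_+-1)(1+\sqrt2r_0)-\sqrt2(A_+a^++A_-a^-)+O(r_0^2)$.

Finally, $w_-=r\phi_-$ is $O(r_0)$ and solves $w_-''=\eta_0w_-$ for $r\ge r_0$. Thus
$$
|w_-'(r_0)|\lesssim r_0\int_{r_0}^\infty|\eta_0|\,dr\lesssim r_0^{1/2}\|\eta_0\|_2\lesssim r_0 .
$$
We conclude that $A_-=O(r_0)$ and $A_+=1+\sqrt2a^++O(r_0^2\ln r_0^{-1})$. Inserting these in Eq. (S7) proves Eq. (6).

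### Relaxation near the impurity

Let $\chi(r)$ be a smooth cutoff, equal to 0 for $r\le1$ and to 1 for $r\ge2$. Let $R$ be the rotation of spinors by the angle $\chi\beta$. Define
$$
z=R^{-1}(\psi-\phi),\qquad W=e+z,\qquad\eta=|W|^2-1,
$$
$$
\mathcal D^2=|\nabla z|^2+\frac{|z|^2}{\langle r\rangle^2},\qquad\mathcal B(t)=\int\langle r\rangle^{-11/10}\mathcal D^2 .
$$

**Proposition.** *For small $\varepsilon$ there is a constant $C_V$ such that, for all $t$,*
$$
\int_0^t\mathcal B(s)\,ds\le C_V\big(1+N(t)^{1/2}\big). \tag{S8}
$$

**Step 1: the equation for $z$.** The vector $d=R^{-1}\phi-e$ satisfies $\|d\|_3+\|d\|_6\lesssim\varepsilon$, and $|d|\lesssim\varepsilon r^{-4}$ for $r\ge1$. Since $\eta=|\psi|^2-|\phi|^2-2d\cdot\mathrm{Re}\,z$, Eqs. (S4) and (S6) give
$$
\|\mathcal D\|_2+\|\eta\|_2+\|z\|_6+\sup r^{1/2}|z|\lesssim\varepsilon. \tag{S9}
$$
The nonlinearity commutes with rotations, and $R=1$ on the support of $V$. Subtracting the equations for $\psi$ and $\phi$ yields
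$$
i\partial_tz=-\Delta z+Vz+\eta W+\mathcal R, \tag{S10}
$$
$$
|\mathcal R|\lesssim\varepsilon\langle r\rangle^{-2}|\nabla z|+\varepsilon\langle r\rangle^{-4}|z|+|d||z|(1+|d|+|z|).
$$
The first two terms in this bound come from derivatives of $R$. For $r\le1$ we use Hölder's inequality and $\|z\|_{L^6(r<2)}\lesssim\mathcal B^{1/2}$. For $r\ge1$ we use the pointwise bounds. Together they give
$$
\|\langle r\rangle\mathcal R\|_2\lesssim\varepsilon\mathcal B^{1/2}. \tag{S11}
$$
At each time, $z$ is a real static tail of size $1/r$ plus a rapidly decaying function. This justifies the integrations by parts below.

**Step 2: the Morawetz identity.** Put $b(r)=\int_0^r\langle s\rangle^{-11/10}ds$ and $c=b'+2b/r$. Then $b$ is bounded, $c\lesssim\langle r\rangle^{-1}$, $|c'|\lesssim\langle r\rangle^{-2}$, and
$$
-\Delta c=-r^{-4}(r^4b'')'\ge2\langle r\rangle^{-31/10}.
$$
Let $M=\int b\,\mathrm{Im}(\bar z\cdot\partial_rz)$ and $Dz=b\,\partial_rz+cz/2$. Then $\dot M=2\,\mathrm{Re}\int\overline{i\partial_tz}\cdot Dz$.

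Using $2\,\mathrm{Re}(\bar W\cdot\partial_rz)=\partial_r\eta$ and $2\,\mathrm{Re}(\bar W\cdot z)=\eta+|z|^2$, the term $\eta W$ contributes
$$
\int b\,\eta\,\partial_r\eta+\tfrac12\int c\,\eta(\eta+|z|^2)=\tfrac12\int c\,\eta|z|^2 .
$$
Hence
$$
\dot M=\int\Big[2b'|\nabla z|^2-\tfrac12(\Delta c)|z|^2\Big]-\int b\,\bar z\cdot V'z+\tfrac12\int c\,\eta|z|^2+2\,\mathrm{Re}\!\int\bar{\mathcal R}\cdot Dz. \tag{S12}
$$
The first integral is at least $\mathcal B$. The last is $O(\varepsilon\mathcal B)$ by Eq. (S11), since $|Dz|\lesssim\mathcal D$. The inner part of the cubic term is also small:
$$
\int(1-\chi)c\,|\eta||z|^2\lesssim\|\eta\|_2\|z\|^2_{L^4(r<2)}\lesssim\varepsilon\mathcal B .
$$

**Step 3: removal of the outer cubic term.** For $r\ge1$, the phase $\theta=\arg W_+$ is well defined by Eq. (S9). Set
$$
\Gamma(W)=(1+\eta/2)\,\theta-\mathrm{Im}\,z_+,\qquad\mathcal C=\int\chi c\,\Gamma(W).
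$$
The function $\Gamma$ vanishes to third order at $z=0$. Its derivative along a global phase rotation is exactly
$$
\Gamma'(W)[iW]=1+\eta/2-\mathrm{Re}\,W_+=\tfrac12|z|^2 .
$$
The term $-i\eta W$ in $\partial_tW$ therefore contributes $-\frac12\int\chi c\,\eta|z|^2$ to $\dot{\mathcal C}$. This cancels the outer part of the cubic term in Eq. (S12).

After one integration by parts, the contribution of $i\Delta z$ is bounded by a multiple of
$$
\int_{r>1}\big(r^{-1}|z||\nabla z|^2+r^{-2}|z|^2|\nabla z|\big)\lesssim\varepsilon\int_{r>1}r^{-3/2}\mathcal D^2\lesssim\varepsilon\mathcal B .
$$
The contribution of $\mathcal R$ is $O(\varepsilon\mathcal B)$ as well. Since $|bV'|\lesssim r_0^{-2}$, we obtain
$$
\frac{d}{dt}(M+\mathcal C)\ge(1-C\varepsilon)\mathcal B-Cr_0^{-2}\int_{r<r_0}|z|^2 . \tag{S13}
$$

**Step 4: the core.** Let $G_\omega$ be convolution with $e^{i\sqrt\omega r}/4\pi r$. We use the limiting absorption principle [14] in the following form. If $U$ is real, bounded, and supported in the unit ball $B_1$, and $-\Delta+U$ has no bound state or zero-energy resonance, then $1+G_\omega U$ is invertible on $L^2(B_1)$ uniformly in $\mathrm{Im}\,\omega\ge0$. By scaling, the same bound holds for $1+G_\omega V$ on $L^2(B_{r_0})$.

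For $F$ supported in $B_1$ we have $\|G_\omega F\|_\infty\lesssim\|F\|_2$. The resolvent identity then gives
$$
\|(-\Delta+V-\omega)^{-1}F\|_{L^2(B_{r_0})}\lesssim r_0^{3/2}\|F\|_2\qquad(\mathrm{Im}\,\omega>0). \tag{S14}
$$
Take a smooth radial cutoff $\chi_0$ supported in $B_1$ and equal to 1 on $B_{1/2}$. The function $v=\chi_0[z(t)-e^{-t}z(0)]$ vanishes at $t=0$ and solves $i\partial_tv=(-\Delta+V)v+F$. Here $F$ is supported in $B_1$, and Eqs. (S9)–(S11) give $\|F\|_2\le C\mathcal B^{1/2}+C_Ve^{-t}$.

By causality we may set $F=0$ after time $t$. Plancherel's theorem in time and Eq. (S14) then give
$$
\int_0^t\!\!\int_{r<r_0}|z|^2\le C_V+Cr_0^3\int_0^t\mathcal B. \tag{S15}
$$

**Step 5: the size of $M+\mathcal C$.** For $r\ge1$,
$$
\mathrm{Im}(\bar z_+\partial_rz_+)=(\eta-|z_-|^2)\,\partial_r\theta+\partial_r(\theta-\mathrm{Im}\,z_+).
$$
After integration by parts, the last term cancels the part $\theta-\mathrm{Im}\,z_+$ of $\Gamma$, up to an integral over $1\le r\le2$. All integrals over $r\le2$ are $O(1)$, so
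$$
M+\mathcal C=O(1)+\int\chi\Big[b(\eta-|z_-|^2)\partial_r\theta+\tfrac12c\,\eta\theta+b\,\mathrm{Im}(\bar z_-\partial_rz_-)\Big].
$$
The terms containing $\eta$ are bounded by a multiple of $\|\eta\|_2\|\mathcal D\|_2$.

For the others, split $z_-=y_0+y_1$, with $y_0=[R^{-1}(e-\phi)]_-$ and $y_1=[R^{-1}(\psi-e)]_-$. On $r\ge1$, the function $y_0$ is real with $|y_0|+r|y_0'|\lesssim1/r$, and $|y_1|\lesssim1$. By Eq. (S6) and Hardy's inequality, $\|y_1\|_2\lesssim1+N^{1/2}$. Now
$$
|z_-|^2\lesssim r^{-2}+|y_1|,\qquad\mathrm{Im}(\bar z_-\partial_rz_-)=\mathrm{Im}(\bar y_1\partial_rz_-)+y_0\,\partial_r\mathrm{Im}\,y_1 .
$$
Integrating the last term by parts leaves $\mathrm{Im}\,y_1$ times a function of order $r^{-2}$, which is square integrable on $r\ge1$. The Cauchy-Schwarz inequality gives $|M+\mathcal C|\lesssim1+N^{1/2}$.

We now integrate Eq. (S13) in time and insert Eq. (S15). For small $\varepsilon$ the errors $C(\varepsilon+r_0)\int_0^t\mathcal B$ can be absorbed, which proves Eq. (S8). ∎

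### Derivation of the growth law

From now on constants may depend on $r_0$, and $t\ge1$. In Fourier space, Eq. (S1) gives
$$
\hat u(k,t)=-i\int_0^te^{-ik^2(t-s)}\big[\hat T+ik\cdot\hat K\big]\,ds .
$$
Write $T=T_0+\delta T$ and $K=K_0+\delta K$, where $T_0$ and $K_0$ are evaluated on $\phi$. We split momenta at $k_0=t^{-1/5}$.

**The static source at $|k|\le k_0$.** Equation (S6) gives $K_0=O(r^{-4})$, so $\hat T_0+ik\cdot\hat K_0=\lambda+O(|k|)$. The constant $\lambda$ generates
$$
\hat u_0=-\lambda\,\frac{1-e^{-ik^2t}}{k^2},\qquad\|u_0\|_2^2=\frac{\lambda^2\sqrt t}{2\pi^2}\int_0^\infty\frac{4\sin^2(q^2/2)}{q^2}\,dq=\frac{\lambda^2\sqrt t}{\sqrt2\,\pi^{3/2}}. \tag{S16}
$$
This is the Fourier transform of Eq. (5). The $O(|k|)$ remainder contributes $O(1/|k|)$ to $\hat u$, which is bounded in $L^2(|k|\le1)$.

**The time-dependent source at $|k|\le k_0$.** Call its contribution $\hat u_\delta$. By radial symmetry, plane waves may be replaced by $\sin(kr)/kr$, whose radial derivative is $O(1/\langle r\rangle)$ for $k\le1$. Moreover, $d^3k\le2\pi k_0\,d(k^2)$ after angular integration. Minkowski's inequality and Plancherel's theorem in time give
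$$
\|\hat u_\delta\|_{L^2(|k|\le k_0)}\lesssim k_0^{1/2}\int d^3x\,\Big(\|\delta T\|_{L^2(0,t)}+\langle r\rangle^{-1}\|\delta K\|_{L^2(0,t)}\Big). \tag{S17}
$$
The radial inequality $r^2|\psi_-|^2\lesssim\|\psi_-\|_2\|\nabla\psi_-\|_2$ and Eq. (S4) imply
$$
|\psi_-|\lesssim(1+N^{1/4})\,r^{-1/2}\langle r\rangle^{-1/2}.
$$
Since $\delta K=2\psi_-\nabla(\bar\psi_+-\phi_+)+2(\psi_--\phi_-)\nabla\phi_+$ and $\delta T$ has compact support, it follows that
$$
|\delta T|+\langle r\rangle^{-1}|\delta K|\lesssim(1+N^{1/4})\,r^{-1/2}\langle r\rangle^{-3/2}\,\mathcal D .
$$
We apply the Cauchy-Schwarz inequality separately on $r<t$ and $r>t$:
$$
\int d^3x\,r^{-1/2}\langle r\rangle^{-3/2}\|\mathcal D\|_{L^2(0,t)}\lesssim t^{1/20}\Big(\int_0^t\mathcal B\Big)^{1/2}+t^{-1/2}\Big(\int_0^t\|\mathcal D\|_2^2\Big)^{1/2}.
$$
By Eqs. (S8) and (S9), the right side of Eq. (S17) is therefore at most a multiple of
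$$
k_0^{1/2}\,t^{1/20}\,(1+N_*^{1/4})^2\lesssim t^{-1/20}(1+N_*^{1/2}).
$$

**Momenta $|k|>k_0$.** The field $\psi$ is uniformly bounded for $r\ge1$, so Eq. (S4) gives $\|\nabla(\chi u)\|_2+\|(1-\chi)u\|_2\lesssim1$. These momenta thus contribute $O(1/k_0)$ to the norm of $u$. Their contribution to the norm of $u_0$ is $O(k_0^{-1/2})$.

**Conclusion.** Adding the three estimates,
$$
\|u(t)-u_0(t)\|_2\lesssim t^{1/5}+t^{-1/20}N_*(t)^{1/2}. \tag{S18}
$$
With Eqs. (S3) and (S16), this gives $N(t)^{1/2}\le Ct^{1/4}+\frac12N_*(t)^{1/2}$ for all large $t$. As $N$ is bounded on finite intervals, $N_*(t)\lesssim\sqrt t$.

The right side of Eq. (S18) is then $O(t^{1/5})$, which proves the claim about the profile (5). Using Eq. (S3) once more gives $N=\|u_0\|_2^2+O(t^{9/20})$. Finally, Eqs. (S2) and (S8) give
$$
|Y-\lambda t|\lesssim\int_0^t\mathcal B^{1/2}\le t^{1/2}\Big(\int_0^t\mathcal B\Big)^{1/2}\lesssim t^{5/8}.
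$$
Restoring units yields Eq. (4) and completes the proof of Theorem 1. ∎

### Lower bounds at arbitrary coupling

**The spin model.** Set $J=2$ and $\mu=h/2$. Let $\gamma_x=|+\rangle\langle-|$ remove a magnon at site $x$, and let $\nu_x=\gamma_x^\dagger\gamma_x$. Then
$$
\hat H=\hat H_0+\mu(\gamma_0+\gamma_0^\dagger),\qquad\hat H_0=\sum_{\langle xy\rangle}(1-P_{xy})=2\sum_{\langle xy\rangle}Q_{xy},
$$
where $P_{xy}$ exchanges two spins and $Q_{xy}$ projects on their singlet. Energy conservation gives
$$
\langle\hat H_0\rangle=-2\mu\,\mathrm{Re}\langle\gamma_0\rangle\le2|\mu|\sqrt{\langle\nu_0\rangle(1-\langle\nu_0\rangle)} . \tag{S19}
$$
Since $[\gamma_x,1-P_{xy}]=(1-2Q_{xy})(\gamma_x-\gamma_y)$, the expectation $u_x=\langle\gamma_x\rangle$ obeys exactly
$$
i\dot u_x=-(\Delta u)_x+\sum_{y\sim x}K_{xy}+\delta_{x0}\,\mu(1-2\langle\nu_0\rangle),\qquad K_{xy}=-2\langle Q_{xy}(\gamma_x-\gamma_y)\rangle .
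$$
The current is antisymmetric, and $|K_{xy}|\le2\langle Q_{xy}\rangle^{1/2}(\langle\nu_x\rangle^{1/2}+\langle\nu_y\rangle^{1/2})$. Therefore $\sum|K_{xy}|\lesssim N^{1/2}$. We also have $\|u\|_2^2\le N$ and $\dot Y=\mu(1-2\langle\nu_0\rangle)$. These are the lattice counterparts of Eqs. (S1)–(S3), with dispersion $k^2+O(k^4)$.

**Proof of Theorem 2(a).** It suffices to consider sequences $t\to\infty$ along which $N_*(t)=O(\sqrt t)$. In both models, the source of $\hat u(k,s)$ is $\dot Y(s)+O\big(|k|(1+N(s)^{1/2})\big)$. Uniformly for bounded $q$, it follows that
$$
\frac1t\,\hat u\Big(\frac q{\sqrt t},t\Big)=-i\int_0^1e^{-iq^2(1-\tau)}\,\dot Y(t\tau)\,d\tau+o(1). \tag{S20}
$$
If $Y(t)/t\to\lambda$, then $Y(t\tau)/t\to\lambda\tau$ uniformly for $\tau\in[0,1]$. Integration by parts shows that the right side of Eq. (S20) tends to $-\lambda(1-e^{-iq^2})/q^2$. By Plancherel's theorem and Eq. (S3), for every $q_0$,
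$$
\liminf\frac{N_*}{\sqrt t}\ge\lambda^2\int_{|q|<q_0}\frac{d^3q}{(2\pi)^3}\,\frac{4\sin^2(q^2/2)}{q^4}.
$$
Letting $q_0\to\infty$ gives $\lambda^2/(\sqrt2\,\pi^{3/2})$, which is Eq. (9). ∎

**Proof of Theorem 2(b).** Let $s_x=\langle\nu_x\rangle^{1/2}$. On a bond $\langle xy\rangle$, let $\Psi_{10}$ and $\Psi_{01}$ be the components of the state with a single magnon at $x$ or at $y$, regarded as vectors in the Hilbert space of the remaining spins. The doubly occupied component contributes equally to $s_x^2$ and $s_y^2$, so
$$
|s_x-s_y|^2\le\|\Psi_{10}-\Psi_{01}\|^2=\langle1-P_{xy}\rangle .
$$
The Cauchy-Schwarz inequality in momentum space gives
$$
s_0^2\le G_0\sum_{\langle xy\rangle}|s_x-s_y|^2\le G_0\langle\hat H_0\rangle,\qquad G_0=\int\frac{d^3k}{(2\pi)^3}\,\frac1{6-2\sum_j\cos k_j}.
$$
Combining this with Eq. (S19) gives $s_0^2/(1-s_0^2)\le(2G_0\mu)^2=\alpha^2$. For $\alpha<1$, the rate $\dot Y$ therefore keeps a fixed sign at all times, and
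$$
|\dot Y|\ge\lambda_h\equiv|\mu|\,\frac{1-\alpha^2}{1+\alpha^2}.
$$
For $q^2\le\pi$, the modulus of the integral in Eq. (S20) is then at least
$$
\lambda_h\int_0^1\cos\big[q^2(\tau-\tfrac12)\big]\,d\tau\ge\frac{2\lambda_h}{\pi}.
$$
Integrating the square over $|q|\le\sqrt\pi$ with measure $d^3q/(2\pi)^3$ gives $\liminf N_*/\sqrt t\ge2\lambda_h^2/(3\pi^{5/2})$. This is Eq. (10). ∎
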